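\documentclass[11pt, reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Restriction to the hyperbolic hyperboloid]{A short proof of the restriction inequalities for the hyperbolic hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bruce, Oliveira e Silva, and Stovall on Fourier restriction to the one-sheeted hyperboloid in three dimensions. The proof also removes the loss from the conditional part of that theorem: a local estimate on the parabolic scaling line at an exponent $q_0$ implies every conjectured global estimate with $q>q_0$.
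\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the extension operator $\E f:=\widehat{f\d\sigma}$ of the one-sheeted hyperboloid
$$
\Gamma:=\{(\tau,\xi)\in\R^{1+2}:|\xi|^2-\tau^2=1\},
$$
where $\d\sigma=\d\xi/|\tau|$ is the Lorentz-invariant measure. Two features of $\Gamma$ cause difficulty. It is doubly ruled, so the usual passage from bilinear to linear estimates produces a sum over two scales, which diverges on the parabolic scaling line $q=2p'$. It is also noncompact and approaches the cone at infinity, so local estimates have to be summed over infinitely many pieces.

Write $\cR^*(p\to q)$ for the inequality $\|\E f\|_{L^q(\R^3)}\lesssim\|f\|_{L^p(\Gamma;\d\sigma)}$, and $\cR_0^*(p\to q)$ for the same inequality restricted to $f$ supported in $\{|\xi|\le 2\}$. Our purpose is to give a simple proof of the following result of Bruce, Oliveira e Silva, and Stovall.

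\begin{theorem}[{\cite[Theorem 1.1]{BOS}}]\label{T:main}
The estimate $\cR^*(p\to q)$ holds whenever $q>\frac{10}3$ and
\begin{equation}\label{E:range}
2p'\le q\le 3p',\qquad p\le q,\qquad (p,q)\ne(4,4).
\end{equation}
If $\cR_0^*((\frac{q_0}2)'\to q_0)$ holds for some $3<q_0<\frac{10}3$, then $\cR^*(p\to q)$ also holds whenever $q_0<q\le\frac{10}3$, $(\frac q2)'\le p\le q$, and
\begin{equation}\label{E:extra}
\frac1p>\frac25\cdot\frac{1/q-3/10}{1/q_0-3/10}+\frac1{10}.
\end{equation}
\end{theorem}

Both assertions follow at once from the next two theorems.

\begin{theorem}\label{T:local}
If $\frac{10}3<q<4$, then $\cR_0^*((\frac q2)'\to q)$ holds.
\end{theorem}

\begin{theorem}\label{T:global}
If $\cR_0^*((\frac{q_0}2)'\to q_0)$ holds for some $3<q_0<4$, then $\cR^*(p\to q)$ holds for all $(p,q)$ that obey \eqref{E:range} and $q>q_0$.
\end{theorem}

Theorem \ref{T:global} shows that \eqref{E:extra} can be dropped, which confirms the expectation in \cite{BOS} that the conditional range there is not optimal. The conditions \eqref{E:range} are necessary \cite[Proposition 1.2]{BOS}. Craig and Stovall \cite{CS}, building on \cite{GLX}, have recently proved local estimates on the scaling line for $q>\frac{22}7$, for a class of surfaces that contains all analytic hyperbolic ones. Together with their result, Theorem \ref{T:global} gives $\cR^*(p\to q)$ for all pairs in \eqref{E:range} with $q>\frac{22}7$.

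In \cite{BOS}, Theorem \ref{T:local} is proved by the method of Vargas \cite{Vargas} and Stovall \cite{Stovall}. One decomposes a set according to the lengths of its fibers, proves a structure theorem for nearly extremal pieces, and shows that different pieces interact weakly. The recent articles \cite{BOS2, CS} rely on the same method. We replace it by one application of a broad--narrow inequality of Bourgain--Guth type \cite{BG}, with strips along the rulings as in \cite{CL}. The point is to choose strips of equal $L^p$ \emph{mass} rather than equal width, a device borrowed from the Christ--Kiselev lemma \cite{CK}. The narrow terms are then absorbed simply because $p<q$.

The passage from local to global estimates in \cite{BOS} (see also \cite{Bruce}) uses conic decoupling \cite{BD}, mixed-norm Strichartz inequalities, and Candy's multi-scale bilinear theorem \cite{Candy}. We need none of these. Our main observation is that, for $f_i$ supported on consecutive sectors of $\Gamma$, the functions $|\E f_i|^2$ have Fourier support in boundedly overlapping cones. Hence the square function is controlled by an $\ell^q$ sum, where decoupling gives only an $\ell^2$ sum. Counting the overlap of such Fourier supports is familiar from \cite{GWZ}. From \cite{BOS} we keep the use of the rulings and of Lorentz invariance, the slicing argument on the conic line, and the plan of interpolating a lossy linear bound with a bilinear gain. No result of \cite{BOS} is used in the proof.

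\subsection*{Overview}
Section \ref{S:tools} fixes coordinates and states the standard tools. Section \ref{S:conic} treats the line $q=3p'$, and Section \ref{S:local} proves Theorem \ref{T:local}. In Section \ref{S:sectors} we pass from local estimates to estimates on large sectors, with an arbitrarily small loss. In Section \ref{S:related} we turn this loss into a gain for related pairs of sectors, and in Section \ref{S:sum} we sum over all such pairs.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the exponents and on the constant in an assumed local estimate. A subscript indicates further dependence. Norms of functions on $\Gamma$ are taken with respect to $\sigma$, and dyadic intervals are half-open.

\section{Coordinates and standard tools}\label{S:tools}

We work in the coordinates $\zeta=(a,b,c):=(\tau+\xi_1,\xi_2,\tau-\xi_1)$. Up to constant factors and a linear change of the variable $x\in\R^3$,
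$$
\Gamma=\{b^2-ac=1\},\qquad \d\sigma=\frac{\d a\,\d b}{|a|}=\frac{\d b\,\d c}{|c|}=\frac{\d a\,\d c}{2|b|},\qquad \E f(x)=\int_\Gamma e^{ix\cdot\zeta}f\,\d\sigma .
$$
A \emph{symmetry} is a linear map that preserves $b^2-ac$. Composing $f$ with a symmetry preserves $\|f\|_p$ and changes $\E f$ by a volume-preserving linear substitution. Examples are $\zeta\mapsto-\zeta$ and
\begin{equation}\label{E:sym}
\begin{pmatrix}a&b\\b&c\end{pmatrix}\mapsto\frac1{\det M}\,M\begin{pmatrix}a&b\\b&c\end{pmatrix}M^T,\qquad M\in GL_2(\R).
\end{equation}
The symmetries act transitively on $\Gamma$. Thus $\cR_0^*(p\to q)$ is equivalent to the same estimate on any compact subset of $\Gamma$ with nonempty interior.

For global estimates it suffices to consider $\Gamma_+:=\Gamma\cap\{a>0\}$. With $s:=b/a$, we have
$$
\zeta=(a,\,as,\,as^2-a^{-1}),\qquad \d\sigma=\d a\,\d s\qquad\text{on }\Gamma_+.
$$
The maps $(a,s)\mapsto(\lambda a,\pm s/\lambda+s_0)$, with $\lambda>0$ and $s_0\in\R$, come from symmetries.

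Our one deep input is the unit-scale bilinear restriction theorem, which goes back to Wolff \cite{Wolff}, Tao \cite{Tao}, Lee \cite{Lee}, and Vargas \cite{Vargas}. We use a version for general phases (see also \cite{Bejenaru}).

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 2.1]{CH}}]\label{T:bilinear}
Let $V_1,V_2\subset\R^2$ be compact, and let $\Phi_\kappa(z)$ be real and smooth in $(\kappa,z)$ near $\{0\}\times(V_1\cup V_2)$. Suppose that for all $z_1\in V_1$ and $z_2\in V_2$,
\begin{equation}\label{E:curv}
\langle\nabla^2\Phi_0(z_j)w,w\rangle\ne0\quad(j=1,2),\qquad\text{where } w:=(\nabla\Phi_0(z_1)-\nabla\Phi_0(z_2))^\perp .
\end{equation}
Set $E_\kappa f(y):=\int e^{iy\cdot(z,\Phi_\kappa(z))}f(z)\,\d z$. If $q>\frac{10}3$, then, uniformly for sufficiently small $\kappa$,
$$
\|E_\kappa f_1\,E_\kappa f_2\|_{L^{q/2}(\R^3)}\lesssim\|f_1\|_2\|f_2\|_2,\qquad f_j\in L^2(V_j).
$$
\end{theorem}

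To obtain this formulation, cover $V_1$ and $V_2$ by small discs. For a pair of discs, the constant in \cite{CH} depends on the phase $\Phi$ only through upper bounds on finitely many derivatives and lower bounds on
$$
|\nabla\Phi(z_1)-\nabla\Phi(z_2)|\qquad\text{and}\qquad|z-z'|^{-2}\,|(\nabla\Phi(z)-\nabla\Phi(z'))\cdot(z-z')|.
$$
Here $z,z'$ lie under the intersection of one graph with a translate of the other. By Rolle's theorem $z-z'$ is nearly parallel to $w$, so \eqref{E:curv} supplies both lower bounds.

We also need the classical square function estimate in the plane.

\begin{theorem}[\cite{Fefferman, Cordoba}]\label{T:square}
For integers $0\le i<K$, let $G_i:\R^2\to\mathbb C$ have Fourier support in $\{(b,c):i\le b\le i+2,\ |c-b^2|\le3\}$. If $2\le q\le4$ and $\eps>0$, then
$$
\Big\|\sum_iG_i\Big\|_q\lesssim_\eps K^\eps\Big\|\Big(\sum_i|G_i|^2\Big)^{1/2}\Big\|_q .
$$
\end{theorem}

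This is most often quoted for $q=4$. The stated range follows by interpolation with $q=2$, since C\'ordoba's maximal theorem bounds the associated smooth projections on $L^4(\ell^2)$ by $O_\eps(K^\eps)$; see also \cite[Section 1]{BD} and \cite{Gan}.

Finally, we record a variant of the orthogonality lemma of Tao, Vargas, and Vega \cite[Lemma 6.1]{TVV}.

\begin{lemma}\label{L:orth}
Let $1\le\rho\le r\le2$. Let $\psi_1,\dots,\psi_N$ be Fourier multipliers of norm $O(1)$ on $L^\rho$, and suppose that almost every point lies in $O(1)$ of their supports. If $H_i\in L^r$ and $\psi_i=1$ almost everywhere on the support of $\widehat{H_i}$, then
$$
\Big\|\sum_iH_i\Big\|_r\lesssim N^{1-1/\rho}\Big(\sum_i\|H_i\|_r^r\Big)^{1/r}.
$$
\end{lemma}

\begin{proof}
The operator $(g_i)\mapsto\sum_i\psi_i(D)g_i$ has norm $O(1)$ from $\ell^2(L^2)$ to $L^2$, by Plancherel's theorem. It has norm $O(N^{1-1/\rho})$ from $\ell^\rho(L^\rho)$ to $L^\rho$, by the triangle and H\"older inequalities. Interpolate, and take $g_i=H_i$.
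\end{proof}

\section{Proof on the conic line $q=3p'$}\label{S:conic}

This case is classical. We follow the slicing argument of \cite{DG, Nicola, BOS}.

\begin{proposition}\label{P:conic}
If $4<q=3p'<\infty$, then $\cR^*(p\to q)$ holds.
\end{proposition}

\begin{proof}
For $f$ supported in $\Gamma_+$, we have $\E f(x)=\int_0^\infty e^{ix_1a}G_a(x_2,x_3)\,\d a$, where
$$
G_a(x_2,x_3):=e^{-ix_3/a}\int_\R e^{ia(x_2s+x_3s^2)}f(a,s)\,\d s .
$$
The extension operator of the parabola maps $L^p(\R)$ to $L^q(\R^2)$ when $q=3p'>4$ \cite{Zygmund}, so $\|G_a\|_q\lesssim a^{-2/q}\|f(a,\cdot)\|_p$. Pitt's inequality (see \cite{BH}) states that $\|\widehat\varphi\|_{L^q(\R)}\lesssim\||a|^\gamma\varphi\|_{L^p(\R)}$ when $1<p\le q<\infty$ and $\gamma=\frac1{p'}-\frac1q\ge0$. In our case $p<4<q$ and $\gamma=\frac2q$. Applying it in $x_1$, and then Minkowski's inequality, we get
\[
\|\E f\|_q\lesssim\Big(\int_0^\infty\big(a^{2/q}\|G_a\|_q\big)^p\,\d a\Big)^{1/p}\lesssim\|f\|_p.\qedhere
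\]
\end{proof}

\section{Bounds at low frequencies}\label{S:local}

Throughout this section, $\frac{10}3<q<4$ and $p=(\frac q2)'$. In particular, $2<p<q$.

\subsection{Opposite quadrants}
Fix a sufficiently small dyadic number $\delta>0$, and let
$$
\Sigma:=\{(a,\sqrt{1+ac},c):|a|,|c|\le\delta\}\subset\Gamma .
$$
The rulings $a=0$ and $c=0$ divide $\Sigma$ into four quadrants.

\begin{lemma}\label{L:quadrants}
If $f$ and $g$ are supported in opposite closed quadrants of $\Sigma$, then
$$
\|\E f\,\E g\|_{q/2}\lesssim\|f\|_p\|g\|_p .
$$
\end{lemma}

\begin{proof}
We estimate $\E f\,\overline{\E g}$, which has the same modulus. Write it as an integral over pairs $(\zeta,\zeta')$, and for $2^{-j},2^{-k}\le\delta$ let $H_{j,k}$ be the contribution of the pairs with
\begin{equation}\label{E:jk}
2^{-j-1}<\max(|a|,|a'|)\le2^{-j},\qquad 2^{-k-1}<\max(|c|,|c'|)\le2^{-k}.
\end{equation}
Since the quadrants are opposite, such pairs satisfy
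\begin{equation}\label{E:sep}
\tfrac12\le2^j|a-a'|\le2,\qquad\tfrac12\le2^k|c-c'|\le2 .
\end{equation}

Put $(\alpha,\gamma):=(2^ja,2^kc)$ and $\kappa:=2^{-j-k}\le\delta^2$. On $\Sigma$ we have
$$
b=1+\kappa\Phi_\kappa(\alpha,\gamma),\qquad\Phi_\kappa(\alpha,\gamma):=\frac{\alpha\gamma}{1+\sqrt{1+\kappa\alpha\gamma}} .
$$
In the new variables, the pairs \eqref{E:jk} form a disjoint union of four product sets, which do not depend on $j,k$. The expression in \eqref{E:curv} equals $-\frac14(\alpha-\alpha')(\gamma-\gamma')$, and by \eqref{E:sep} it does not vanish on the closures of these sets. So Theorem \ref{T:bilinear} applies. The substitution $x\mapsto(2^{-j}x_1,\kappa x_2,2^{-k}x_3)$ has Jacobian $\kappa^2$, and undoing the scaling produces the factor $\kappa^{2}\kappa^{-4/q}\kappa^{-1}=\kappa^{2/p-1}$. Thus
$$
\|H_{j,k}\|_{q/2}\lesssim A_{j,k}(f)A_{j,k}(g),\qquad A_{j,k}(f):=2^{(j+k)(\frac12-\frac1p)}\|f\|_{L^2(|a|\le2^{-j},\,|c|\le2^{-k})}.
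$$

Let $f_{j,k}$ be the part of $f$ on which $\frac12<2^j|a|\le1$ and $\frac12<2^k|c|\le1$. By H\"older's inequality,
$$
A_{j,k}(f)\lesssim\sum_{j',k'\ge0}2^{-(j'+k')(\frac12-\frac1p)}\|f_{j+j',k+k'}\|_p .
$$
Since $2<p<q$, it follows that $\|A_{j,k}(f)\|_{\ell^q}\le\|A_{j,k}(f)\|_{\ell^p}\lesssim\|f\|_p$.

The frequencies of $H_{j,k}$ are the differences $h=\zeta-\zeta'$, which obey \eqref{E:sep}. We may therefore apply Lemma \ref{L:orth}, with $\rho=1$, to the multipliers $\chi(2^jh_1)\chi(2^kh_3)$, where $\chi\in C_c^\infty(\R\setminus\{0\})$ equals $1$ on $\{\frac12\le|t|\le2\}$. With Fatou's lemma and the Cauchy--Schwarz inequality, this gives
\[
\|\E f\,\overline{\E g}\|_{q/2}\lesssim\|A_{j,k}(f)A_{j,k}(g)\|_{\ell^{q/2}}\lesssim\|f\|_p\|g\|_p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:local}}
We parametrize a neighborhood $U$ of $(0,1,0)$ in $\Gamma$ by its rulings:
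$$
\zeta(u,v):=\frac{(2u,\,1+uv,\,2v)}{1-uv},\qquad|u|,|v|\le\delta/10 .
$$
Given $|u_0|,|v_0|\le\delta/10$, the symmetry \eqref{E:sym} with $M=\left(\begin{smallmatrix}1&-u_0\\-v_0&1\end{smallmatrix}\right)$ sends $\zeta(u,v)$ to the point of $\Sigma$ with
$$
a=\frac{2(u-u_0)(1-u_0v)}{(1-uv)(1-u_0v_0)},\qquad c=\frac{2(v-v_0)(1-v_0u)}{(1-uv)(1-u_0v_0)} .
$$
These coordinates have the signs of $u-u_0$ and $v-v_0$. Hence Lemma \ref{L:quadrants} applies to any two functions on $U$ whose supports are weakly separated both by a line $u=u_0$ and by a line $v=v_0$.

Let $\bA<\infty$ be the norm of $\E:L^p(U)\to L^q(\{|x|\le R\})$. We must bound $\bA$ independently of $R$. Let $f$ be supported in $U$ with $\|f\|_p=1$, and let $K$ be a large integer. Cut $U$ along lines $u=\text{const}$ into $K$ strips, each carrying $1/K$ of $\int|f|^p\,\d\sigma$. Do the same with lines $v=\text{const}$. Let $F_{i*}$, $F_{*j}$, and $F_{ij}$ be the extensions of the parts of $f$ on the $i$th strip of the first family, on the $j$th strip of the second, and on their intersection.

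At a given point $x$, choose $(i,j)$ to maximize $|F_{ij}(x)|$, and write
$$
\E f=F_{i*}+F_{*j}-F_{ij}+\sum_{i'\ne i,\,j'\ne j}F_{i'j'} .
$$
We obtain the pointwise bound
$$
|\E f|\le\max_i|F_{i*}|+\max_j|F_{*j}|+\max_{i,j}|F_{ij}|+\sum_{i\ne i'}\sum_{j\ne j'}|F_{ij}F_{i'j'}|^{1/2}.
$$
Each maximum runs over the extensions of pieces $f_\nu$ with $\sum_\nu\|f_\nu\|_p^p=1$ and $\|f_\nu\|_p^p\le1/K$. Its norm in $L^q(\{|x|\le R\})$ is therefore at most
$$
\bA\Big(\sum_\nu\|f_\nu\|_p^q\Big)^{1/q}\le K^{\frac1q-\frac1p}\bA .
$$
Each term of the double sum has $L^q$ norm $O(1)$, by Lemma \ref{L:quadrants}. Taking the supremum over $f$, we find that
$$
\bA\le3K^{\frac1q-\frac1p}\bA+CK^4 .
$$
Since $p<q$, we can fix $K$ so that $3K^{1/q-1/p}\le\frac12$. Then $\bA\le2CK^4$. \qed

\section{Bounds on sectors via the square function}\label{S:sectors}

We now begin the proof of Theorem \ref{T:global}. For a dyadic interval $I\subset\R$ and an integer $m\ge0$, define the \emph{sector}
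$$
\Gamma_I^m:=\{\zeta\in\Gamma_+:s\in I,\ 2^m\le a|I|<2^{m+1}\}.
$$
For each fixed $m$, these sets partition $\Gamma_+$, have measure $2^m$, and are images of one another under symmetries. In particular, $\cR_0^*(p\to q)$ gives a uniform estimate on the sectors $\Gamma_I^0$.

\begin{proposition}\label{P:sectors}
Suppose that $\cR_0^*(p\to q)$ holds, where $2<q\le4$ and $p\le q$. Then
$$
\|\E f\|_q\lesssim_\eps2^{\eps m}\|f\|_p
$$
for every $\eps>0$ and every $f$ supported in a sector $\Gamma_I^m$.
\end{proposition}

The proposition follows by iterating the next lemma. The idea of first restricting $a$ to a short interval, and then repeatedly using an estimate for the parabola, is due to Pramanik and Seeger \cite{PS}; see also \cite[Section 8]{BD}.

\begin{lemma}\label{L:step}
Let $2<q\le4$, $1\le a_0\le2$, and $L\ge1$, and let $K\ge2$ be an integer. For $0\le i<K$, let $f_i\in L^1(\Gamma)$ be supported where $a_0\le a\le a_0+K^{-2}$ and $iL\le s\le(i+1)L$. Then, for every $\eps>0$,
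$$
\Big\|\sum_i\E f_i\Big\|_q\le C_{\eps}K^\eps\Big(\sum_i\|\E f_i\|_q^q\Big)^{1/q},
$$
where $C_\eps$ depends only on $\eps$ and $q$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. The inequality is unaffected by linear changes of variables, and we apply $(a,b,c)\mapsto a_0^{-1}(a,b/L,c/L^2)$ to the frequencies. Then $\E f_i$ becomes a function $F_i$ whose Fourier transform is a finite measure on
$$
S_i:=\{(a,\,as,\,as^2-\kappa/a):1\le a\le1+K^{-2},\ i\le s\le i+1\},\qquad\kappa:=(a_0L)^{-2}\le1 .
$$
On $S_i$ we have $i\le b\le i+2$ and $0\le b^2-c=a(a-1)s^2+\kappa/a\le3$. Applying Theorem \ref{T:square} for each fixed $x_1$ and integrating, we get
\begin{equation}\label{E:square}
\Big\|\sum_iF_i\Big\|_q^2\lesssim_\eps K^\eps\Big\|\sum_i|F_i|^2\Big\|_{q/2}.
\end{equation}

The Fourier transform of $|F_i|^2$ is supported in $S_i-S_i$. To locate this set, associate to $h\in\R^3$ the polynomial $P_h(t):=h_1t^2-2h_2t+h_3$. We claim that
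\begin{equation}\label{E:cone}
|P_h(i)|\le|P_h'(i)|+|P_h''(i)|\qquad\text{for all }h\in S_i-S_i .
\end{equation}
The map $h\mapsto P_h$ is linear, and $P_\zeta(t)=a(t-s)^2-\kappa/a$ for $\zeta\in S_i$. By translating $s$ and $t$, we may therefore take $i=0$. Now $S_0$ is the graph of $c=(b^2-\kappa)/a$ over a convex set on which $|\partial_ac|\le1$ and $|\partial_bc|\le2$. Hence $|h_3|\le|h_1|+2|h_2|$ on $S_0-S_0$, which proves \eqref{E:cone}.

Fix $\psi\in C^\infty(\R^3\setminus\{0\})$, homogeneous of degree $0$, equal to $1$ where $|y_1|\le|y_2|+|y_3|$, and supported where $|y_1|\le2(|y_2|+|y_3|)$. Set
$$
\psi_i(h):=\psi\big(P_h(i),P_h'(i),P_h''(i)\big).
$$
By \eqref{E:cone}, $\psi_i=1$ on $(S_i-S_i)\setminus\{0\}$. Each $\psi_i$ is the composition of $\psi$ with an invertible linear map. So for $1<\rho<\infty$ the $\psi_i$ all have the same $L^\rho$ multiplier norm, which is finite by Mikhlin's theorem.

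If $h\ne0$ and $P_h$ has no complex zero within distance $5$ of $i$, then factoring $P_h$ gives
$$
|P_h'(i)|+|P_h''(i)|\le\big(\tfrac25+\tfrac2{25}\big)|P_h(i)|<\tfrac12|P_h(i)| ,
$$
so $h$ is not in the support of $\psi_i$. As $P_h$ has at most two zeros, every $h\ne0$ lies in $O(1)$ of the supports. Lemma \ref{L:orth}, with $r=q/2$ and $\rho>1$ close to $1$, now yields
$$
\Big\|\sum_i|F_i|^2\Big\|_{q/2}\lesssim_\eps K^\eps\Big(\sum_i\|F_i\|_q^q\Big)^{2/q}.
$$
Together with \eqref{E:square}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sectors}]
By symmetry, we may assume that the sector is $\{1\le a<2,\ 0\le s<2^m\}$. Fix $K=K(\eps)$ so large that $C_\eps\le K^\eps$. At the cost of a factor $K^2$, we may also assume that $a$ lies in an interval of length $K^{-2}$ on the support of $f$. Choose $N$ with $2^m\le K^N<2^mK$. Apply Lemma \ref{L:step}, and its translates in $s$, successively with $L=K^{N-1},\dots,K,1$. Writing $f_l$ for the part of $f$ on $\Gamma^0_{[l,l+1)}$, we obtain
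$$
\|\E f\|_q\le K^{2\eps N}\Big(\sum_l\|\E f_l\|_q^q\Big)^{1/q}\lesssim_\eps2^{2\eps m}\Big(\sum_l\|f_l\|_p^q\Big)^{1/q}\le2^{2\eps m}\|f\|_p .
$$
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Bilinear bounds for related sectors}\label{S:related}

Call two dyadic intervals of equal length \emph{neighbors} if they are equal or adjacent.

\begin{definition}
The sectors $\Gamma_I^m$ and $\Gamma_{I'}^n$ are \emph{related}, written $\Gamma_I^m\sim\Gamma_{I'}^n$, if the parents of $I$ and $I'$ are neighbors and, in addition, either $\min(m,n)=0$ or $I$ and $I'$ are not neighbors.
\end{definition}

For $0\le m\le n$, let $\bB_{m,n}(p,q)$ be the best constant in
$$
\|\E f\,\E g\|_{q/2}\le\bB_{m,n}(p,q)\|f\|_p\|g\|_p
$$
for $f$ and $g$ supported in related sectors $\Gamma_I^m$ and $\Gamma_{I'}^n$. In estimating it we may assume, by symmetry, that $|I|=|I'|=1$ and $I\cup I'\subset[0,4]$. The aim of this section is the following bound.

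\begin{proposition}\label{P:decay}
Assume the hypothesis of Theorem \ref{T:global}. If $q_0<q<4$ and $p\in\{(\frac q2)',q\}$, then there exists $\eta>0$ such that $\bB_{m,n}(p,q)\lesssim2^{-\eta n}$ for all $0\le m\le n$.
\end{proposition}

We will interpolate Proposition \ref{P:sectors} with two unconditional estimates. The first uses only transversality.

\begin{lemma}\label{L:L2}
If $n\ge2$, then $\bB_{m,n}(2,4)\lesssim2^{-n/2}$.
\end{lemma}

\begin{proof}
The surface $\Gamma_+$ is the graph of $\Phi(a,b):=(b^2-1)/a$, and $\nabla\Phi=(a^{-2}-s^2,2s)$. For points of the two sectors we have
$$
|\nabla\Phi(a,b)-\nabla\Phi(a',b')|\gtrsim1 .
$$
Indeed, if $m\ge1$, then $|s-s'|\ge1$. If $m=0$, then $a^{-2}-(a')^{-2}\ge\frac3{16}$, while $|s^2-(s')^2|\le8|s-s'|$.

By the coarea formula, the density of $\sigma|_{\Gamma_I^m}*\sigma|_{\Gamma_{I'}^n}$ at $h$ is thus at most $C2^{-m-n}$ times the length of the part of the curve
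$$
\Phi(a,b)+\Phi(h_1-a,h_2-b)=h_3
$$
that lies under $\Gamma_I^m$. Clearing denominators shows that this curve is contained in a conic. The part in question lies in a square of side $O(2^m)$, so it has length $O(2^m)$, and the density is $O(2^{-n})$. Plancherel's theorem and the Cauchy--Schwarz inequality complete the proof.
\end{proof}

The second estimate is needed only for the diagonal $p=q$.

\begin{lemma}\label{L:conic}
If $q>\frac{10}3$ and $m$ is sufficiently large, then
$$
\bB_{m,n}(2,q)\lesssim2^{\frac{n-m}4}\,2^{-(m+n)(\frac3q-\frac12)}.
$$
\end{lemma}

\begin{proof}
After a reflection, $I$ lies to the left of $I'$, at distance at least $1$. Let $\lambda:=2^{-1-(n-m)/2}$, and cut $I'$ into $O(\lambda^{-1})$ intervals of length at most $\lambda$. By the triangle and Cauchy--Schwarz inequalities, we may assume that $g$ is supported over one of them, at the cost of a factor $\lambda^{-1/2}\lesssim2^{(n-m)/4}$. After a translation, $-4\le s\le-\frac12$ on the support of $f$, and $\lambda\le s\le2\lambda$ on the support of $g$.

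On both supports we now have $|b|\ge2^{m-1}$, and $c=as^2(1-b^{-2})$ is comparable to $2^m$. We therefore exchange the roles of $a$ and $c$, and set
$$
(\alpha,\beta,\gamma):=2^{-m}(c,\lambda b,\lambda^2a),\qquad\kappa:=2^{-2m}\lambda^2=2^{-m-n-2}.
$$
The surface becomes the graph of $\gamma=\Phi_\kappa(\alpha,\beta):=(\beta^2-\kappa)/\alpha$, and the supports of $f$ and $g$ lie over
$$
V_1:=[\tfrac18,32]\times[-4,0]\qquad\text{and}\qquad V_2:=[\tfrac18,32]\times[\tfrac14,1].
$$
With $t:=\beta/\alpha$, we have $\nabla\Phi_0=(-t^2,2t)$ and $\langle\nabla^2\Phi_0\,w,w\rangle=\frac2\alpha(tw_1-w_2)^2$. The expression in \eqref{E:curv} is thus $\frac2{\alpha_j}(t_1-t_2)^4$, which is nonzero because $t_1\le0<t_2$. So Theorem \ref{T:bilinear} applies. Our linear map has Jacobian $\kappa^{3/2}$, and $\d\sigma=\kappa^{-1/2}\,\d\alpha\,\d\beta/\alpha$. Hence
\[
\|\E f\,\E g\|_{q/2}\lesssim\kappa^{-1}\kappa^{3/q}\kappa^{1/2}\|f\|_2\|g\|_2=\kappa^{\frac3q-\frac12}\|f\|_2\|g\|_2.\qedhere
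\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:decay}]
By H\"older's inequality and interpolation with the trivial $L^1\to L^\infty$ bound, the hypothesis implies $\cR_0^*(q_0\to q_0)$ and $\cR_0^*(p\to q)$. The latter shows that each $\bB_{m,n}(p,q)$ is finite, so we may assume that $n$ is large. Proposition \ref{P:sectors} and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:eps}
\bB_{m,n}((\tfrac{q_0}2)',q_0)+\bB_{m,n}(q_0,q_0)\lesssim_\eps2^{\eps n}\qquad\text{for every }\eps>0 .
\end{equation}
By bilinear interpolation, $\log\bB_{m,n}$ is a convex function of $(\frac1p,\frac1q)$. The case $p=(\frac q2)'$ therefore follows from \eqref{E:eps} and Lemma \ref{L:L2}.

Now let $p=q$. H\"older's inequality gives $\bB_{m,n}(r,r)\le2^{(m+n)(\frac12-\frac1r)}\bB_{m,n}(2,r)$ for $r\ge2$. Thus, by Lemma \ref{L:L2},
\begin{equation}\label{E:44}
\bB_{m,n}(4,4)\lesssim2^{-(n-m)/4}\le1 .
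\end{equation}
If $m\le n/2$, then $\bB_{m,n}(4,4)\lesssim2^{-n/8}$, and we interpolate with \eqref{E:eps}. If $m>n/2$, then Lemma \ref{L:conic} gives
$$
\bB_{m,n}(\tfrac72,\tfrac72)\lesssim2^{\frac{n-m}4-\frac{m+n}7}\le2^{-5n/56}.
$$
We interpolate this with \eqref{E:eps} if $q\le\frac72$, and with \eqref{E:44} if $q>\frac72$.
\end{proof}

\section{Summing the bounds: Proof of Theorem \ref{T:global}}\label{S:sum}

We use a Whitney decomposition in the manner of \cite{TVV}: the products of related sectors partition $\Gamma_+\times\Gamma_+$. To see this, fix $\zeta,\zeta'\in\Gamma_+$. Call $L\in2^{\mathbb Z}$ admissible if $L\min(a,a')\ge1$ and the dyadic intervals $I\ni s$ and $I'\ni s'$ of length $L$ have neighboring parents. Large $L$ are admissible, small $L$ are not, and $2L$ is admissible whenever $L$ is. By definition, $\zeta$ and $\zeta'$ lie in related sectors over $I$ and $I'$ precisely when $L$ is admissible and $L/2$ is not. This happens for exactly one $L$.

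Let $q_0<q<4$ and $p\in\{(\frac q2)',q\}$. It suffices to consider bounded $f$ with compact support in $\Gamma_+$. If $f_I^m$ denotes the part of $f$ on $\Gamma_I^m$, then
\begin{equation}\label{E:whitney}
\|\E f\|_q^2=\|(\E f)^2\|_{q/2}\le2\sum_{0\le m\le n}\Big\|\sum_{I,I':\,\Gamma_I^m\sim\Gamma_{I'}^n}\E f_I^m\,\E f_{I'}^n\Big\|_{q/2},
\end{equation}
and only finitely many terms are nonzero.

Fix $m\le n$, and let $s_I$ be the left endpoint of $I$. A frequency $h=\zeta+\zeta'$ of $\E f_I^m\,\E f_{I'}^n$ has $h_1=a+a'$, and $h_2/h_1$ is a convex combination of $s$ and $s'$. Hence
$$
1\le2^{-n}|I|h_1\le4,\qquad|h_2/h_1-s_I|\le4|I| .
$$
Choose $\chi_1\in C_c^\infty((0,\infty))$ equal to $1$ on $[1,4]$ and $\chi_2\in C_c^\infty(\R)$ equal to $1$ on $[-4,4]$, and put
$$
\psi_I(h):=\chi_1(2^{-n}|I|h_1)\,\chi_2\Big(\frac{h_2-s_Ih_1}{|I|h_1}\Big).
$$
This is the fixed bump function $\chi_1(y_1)\chi_2(y_2/y_1)$ composed with an invertible linear map of $(h_1,h_2)$, so it is an $L^1$ multiplier of norm $O(1)$. The supports have bounded overlap, since $h_1$ leaves $O(1)$ choices for $|I|$, and $h_2/h_1$ then leaves $O(1)$ choices for $I$. Moreover, each $I$ is paired with at most six intervals $I'$, and vice versa.

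By Lemma \ref{L:orth} with $\rho=1$ and the Cauchy--Schwarz inequality, the $(m,n)$ term of \eqref{E:whitney} is therefore at most a constant times
$$
\bB_{m,n}(p,q)\Big(\sum_I\|f_I^m\|_p^q\Big)^{1/q}\Big(\sum_{I'}\|f_{I'}^n\|_p^q\Big)^{1/q}\le\bB_{m,n}(p,q)\|f\|_p^2 ,
$$
where we used $p\le q$. Proposition \ref{P:decay} now gives
$$
\|\E f\|_q^2\lesssim\sum_{n\ge0}(n+1)2^{-\eta n}\|f\|_p^2\lesssim\|f\|_p^2 .
$$

Interpolating between the two values of $p$, we obtain $\cR^*(p\to q)$ whenever $q_0<q<4$ and $(\frac q2)'\le p\le q$. For each $2\le\theta<3$, this region contains a pair on the line $q=\theta p'$. Interpolation with the trivial estimate $\cR^*(1\to\infty)$ then covers all pairs on that line with $q\ge4$. The remaining pairs in \eqref{E:range} have $q=3p'>4$, and these were treated in Proposition \ref{P:conic}. This completes the proof of Theorem \ref{T:global}, and hence of Theorem \ref{T:main}. \qed

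\begin{thebibliography}{99}

\bibitem{Bejenaru} I.~Bejenaru, \emph{Optimal bilinear restriction estimates for general hypersurfaces and the role of the shape operator}, Int. Math. Res. Not. IMRN (2017); arXiv:1601.01000.

\bibitem{BH} J.~J. Benedetto and H.~P. Heinig, \emph{Weighted Fourier inequalities: new proofs and generalizations}, J. Fourier Anal. Appl. \textbf{9} (2003), 1--37.

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{Bruce} B.~B. Bruce, \emph{Global restriction estimates for elliptic hyperboloids}, arXiv:2008.01005.

\bibitem{BOS} B.~B. Bruce, D.~Oliveira e Silva, and B.~Stovall, \emph{Restriction inequalities for the hyperbolic hyperboloid}, J. Math. Pures Appl. \textbf{149} (2021), 186--215; arXiv:2007.06990.

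\bibitem{BOS2} B.~B. Bruce, D.~Oliveira e Silva, and B.~Stovall, \emph{Existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid}, arXiv:2607.13181.

\bibitem{Candy} T.~Candy, \emph{Multi-scale bilinear restriction estimates for general phases}, Math. Ann. \textbf{375} (2019), 777--843.

\bibitem{CH} T.~Candy and S.~Herr, \emph{Transference of bilinear restriction estimates to quadratic variation norms and the Dirac--Klein--Gordon system}, Anal. PDE \textbf{11} (2018), 1171--1240; arXiv:1605.04882.

\bibitem{CL} C.-H. Cho and J.~Lee, \emph{Improved restriction estimate for hyperbolic surfaces in $\R^3$}, J. Funct. Anal. \textbf{273} (2017), 917--945.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Cordoba} A.~C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

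\bibitem{CS} S.~Craig and B.~Stovall, \emph{End-line Fourier restriction for hyperbolic surfaces in three dimensions}, arXiv:2611.17553.

\bibitem{DG} S.~W. Drury and K.~Guo, \emph{Some remarks on the restriction of the Fourier transform to surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 153--159.

\bibitem{Fefferman} C.~Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{Gan} S.~Gan, \emph{Small cap square function estimates}, arXiv:2304.02816.

\bibitem{GLX} S.~Guo, D.~Liu, and Y.~Xi, \emph{Restriction estimates for surfaces with negative curvature in $\R^3$}, arXiv:2606.16766.

\bibitem{GWZ} L.~Guth, H.~Wang, and R.~Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. (2) \textbf{192} (2020), 551--581.

\bibitem{Lee} S.~Lee, \emph{Bilinear restriction estimates for surfaces with curvatures of different signs}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3511--3533.

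\bibitem{Nicola} F.~Nicola, \emph{Slicing surfaces and the Fourier restriction conjecture}, Proc. Edinb. Math. Soc. (2) \textbf{52} (2009), 515--527.

\bibitem{PS} M.~Pramanik and A.~Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{Stovall} B.~Stovall, \emph{Scale-invariant Fourier restriction to a hyperbolic surface}, Anal. PDE \textbf{12} (2019), 1215--1224.

\bibitem{Tao} T.~Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{TVV} T.~Tao, A.~Vargas, and L.~Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem{Vargas} A.~Vargas, \emph{Restriction theorems for a surface with negative curvature}, Math. Z. \textbf{249} (2005), 97--111.

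\bibitem{Wolff} T.~Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. (2) \textbf{153} (2001), 661--698.

\bibitem{Zygmund} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
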